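\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sub}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Petrovsky--Oleinik inequalities for non-convex patchworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viro's patchworking glues real algebraic hypersurfaces along a lattice
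subdivision of a simplex. When the subdivision is convex, the result is
isotopic to an algebraic hypersurface. We prove that the
Petrovsky--Oleinik inequalities hold for the glued hypersurface without
any convexity assumption, in every dimension and degree. This answers a
question of Itenberg and Shustin. The proof attaches to a patchwork a
graded space with the Hilbert function of a Jacobian ring, and a
quadratic form on it whose signature computes the Euler characteristic.
We deduce that the cohomology of the complexified patchwork admits a
polarized Hodge decomposition, with the classical Hodge numbers, that is
compatible with complex conjugation.
\end{abstract}

\maketitle

\section{Introduction}

The topology of real algebraic hypersurfaces is studied by playing
restrictions against constructions. Among the basic restrictions are the
inequalities of Petrovsky and Oleinik \cite{PO}, which bound Euler
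characteristics in terms of the degree. The main construction is Viro's
patchworking \cite{Viro}, which builds a hypersurface out of simpler
ones indexed by the cells of a subdivision of its Newton polytope. Its
applications include the counterexamples to the Ragsdale conjecture
\cite{IV}.

Viro's theorem requires the subdivision to be convex, meaning that its
maximal cells are the domains of linearity of a convex function. The
gluing itself makes sense for any subdivision. Without convexity there
is no polynomial defining the result, and so the classical proofs of the
restrictions do not apply.

Itenberg and Shustin studied these glued objects in \cite{IS} under the
name of combinatorial hypersurfaces. They proved that the generalized
Harnack inequality and the Gudkov--Rokhlin and
Gudkov--Krakhnov--Kharlamov congruences remain valid for them. In the
remark closing their introduction they asked whether the
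Petrovsky--Oleinik inequalities remain valid, and whether the cohomology
has a Hodge-like decomposition. In this paper we prove the inequalities,
and deduce that such a decomposition exists.

We fix integers $n,d\geq1$, and write $N=n+1$. For $\alpha\in\R^N$ let
$|\alpha|=\sum_i|\alpha_i|$, and let
$\Delta=\{\alpha\in\R^N_{\geq0}:|\alpha|=d\}$. A \emph{subdivision} of
$\Delta$ is a polyhedral complex of lattice polytopes with union
$\Delta$. Its \emph{cells} are its nonempty polytopes, of all dimensions.

\begin{definition}\label{d:patchwork}
A \emph{patchwork} of degree $d$ in $\PP^n$ consists of a subdivision
$\Sub$ of $\Delta$ and a homogeneous polynomial
$f=\sum a_\alpha x^\alpha\in\R[x_1,\dots,x_N]$ of degree $d$ with the
following property. For each cell $F$, with truncation
$f_F=\sum_{\alpha\in F}a_\alpha x^\alpha$, the polynomials
$x_i\,\partial f_F/\partial x_i$ have no common zero in $(\C^*)^N$.
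\end{definition}

The signs of the polynomials $f_F$ divide a sphere of dimension $n$ into
two closed sets $B_+$ and $B_-$; see Definition~\ref{d:chart}. The image
of $B_+\cap B_-$ in $\R\PP^n$ is the real part $\R X$ of the
combinatorial hypersurface. When $d$ is even, the images of $B_+$ and
$B_-$ are its two sides $\R\PP^n_+$ and $\R\PP^n_-$. The
\emph{Petrovsky number} is
\[
\Pi_N(d):=\#\{\alpha\in\Z^N: 0<\alpha_i<d \text{ for all } i,\ |\alpha|=Nd/2\}.
\]
Our main result is the following.

\begin{theorem}[Petrovsky--Oleinik inequalities]\label{t:main}
Every patchwork of degree $d$ in $\PP^n$, convex or not, satisfies
\begin{align*}
|\chi(\R X)-1|&\leq\Pi_{n+1}(d) &&\text{if $n$ is odd,}\\
|2\chi(\R\PP^n_\pm)-1|&\leq\Pi_{n+1}(d) &&\text{if $d$ is even.}
\end{align*}
\end{theorem}

These are exactly the bounds for nonsingular algebraic hypersurfaces.
Curves and surfaces were treated in \cite{IS} by topological methods. For
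unimodular triangulations the value of $\chi(\R X)$ is known, by work of
Itenberg \cite{Itenberg} and Bertrand \cite{Bertrand}; see
Brugall\'e, L\'opez de Medrano and Rau \cite{BLR} for the non-convex
setting. For convex triangulations, Orevkov \cite{Orevkov} split the
inequalities into local inequalities between face numbers, whose proof
rests on the hard Lefschetz theorem. The Lefschetz theorems of Larson and
Stapledon \cite{LS} suggest a route along these lines for arbitrary
triangulations. For general subdivisions we know of no earlier proof
with $n\geq4$. Our argument allows arbitrary cells, and uses no hard
Lefschetz theorem.

For an algebraic hypersurface, Arnold \cite{Arnold} read the
inequalities as a bound on the index of the gradient of $f$. By the
theorem of Eisenbud--Levine and Khimshiashvili \cite{EL,Khim}, this index
is the signature of a quadratic form on the Jacobian ring. Khovanskii
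\cite{Khovanskii} gave a related proof using forms on the functions on a
finite set. We show that the gradient and the Jacobian ring can both be
glued from the cells of $\Sub$, although the polynomial cannot.

\begin{theorem}[Signature formula]\label{t:signature}
Every patchwork has an associated graded real vector space $J$ with
Hilbert series $(t+t^2+\dots+t^{d-1})^N$, and a nondegenerate symmetric
bilinear form on $J$ that pairs $J_j$ with $J_{Nd-j}$, such that
\[
1-\chi(B_+)=(-1)^N\sig(J).
\]
\end{theorem}

Here $\sig$ denotes the signature. When $n=2k+1$, the number $\Pi_N(d)$
is the primitive Hodge number $h^{k,k}_{\mathrm{prim}}$ of a nonsingular
hypersurface of degree $d$ \cite{Griffiths}, and Kharlamov
\cite{Kharlamov} derived the classical inequality from the Hodge
decomposition. We go in the opposite direction. Let
$\C X\subseteq\C\PP^n$ be the complex combinatorial hypersurface of
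\cite{IS}, and let $H\subseteq H^{n-1}(\C X;\R)$ be the orthogonal
complement of the classes restricted from $\C\PP^n$.

\begin{theorem}[Hodge decompositions exist]\label{t:hodge}
For every patchwork with $n\geq2$ there is a real Hodge structure
$H\otimes\C=\bigoplus_{p+q=n-1}H^{p,q}$ with the following properties.
Its Hodge numbers are the primitive Hodge numbers of a nonsingular
hypersurface of degree $d$ in $\PP^n$. It satisfies the Hodge--Riemann
relations for the intersection form. The $\C$-linear map induced by the
conjugation of $\C X$ sends $H^{p,q}$ to $H^{q,p}$.
\end{theorem}

This is an existence statement; we do not construct a canonical
decomposition.

In Section~\ref{s:2} we recall the gluing and describe it using the
toric face ring of $\Sub$. The gradient field is constructed in
Section~\ref{s:3}, where its degree is computed in two ways.
Section~\ref{s:4} introduces the space $J$ and its quadratic form. The
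three theorems above are proved in Section~\ref{s:5}.

\section{Combinatorial hypersurfaces}\label{s:2}

In this section we define the sets $B_\pm$ and the ring used to study
them. We fix a patchwork $(\Sub,f)$ for the rest of the paper.

A \emph{sign vector} is an element $\eps\in\{\pm1\}^N$. Sign vectors act
on $\R^N$ coordinatewise. We write $[N]=\{1,\dots,N\}$, and
$z^S=\prod_{i\in S}z_i$ for a tuple $z$ and a subset $S\subseteq[N]$. A
sum over $\alpha\in F$ always runs over the lattice points of $F$.

\subsection{Charts}

For a cell $F$, the \emph{moment map}
\[
\mu_F(x):=\frac{\sum_{\alpha\in F}x^\alpha\,\alpha}{\sum_{\alpha\in F}x^\alpha}
\]
sends $\R^N_{>0}$ onto the relative interior of $F$. The reflected
copies $\eps\Delta$ make up the sphere $\Omega:=\{q\in\R^N:|q|=d\}$.

\begin{definition}\label{d:chart}(\emph{The real part of a patchwork.})
Set
\[
B_\pm:=\{\eps\mu_F(x): F\in\Sub,\ \eps\in\{\pm1\}^N,\ x\in\R^N_{>0},\
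\pm f_F(\eps x)\geq0\}\subseteq\Omega,
\]
and let $\R X$ be the image of $B_+\cap B_-$ in
$\Omega/\{\pm1\}=\R\PP^n$.
\end{definition}

This is the real part defined in \cite[\S1]{IS}, written in homogeneous
coordinates. There one takes the closures of the charts of the maximal
cells, and shows that the part of such a closure lying over a face is
the chart of the truncation to that face. By Euler's formula, the
condition in Definition~\ref{d:patchwork} is the nondegeneracy condition
of \cite{IS}.

\subsection{Toric face rings}

Let $\Sigma$ be the fan consisting of $\{0\}$ and the cones $\sigma_F$
over the cells $F$. Its support is $\R^N_{\geq0}$.

\begin{definition}(\emph{The ring of a patchwork.})
Let $A$ be the $\R$-algebra with basis
$\{x^\alpha:\alpha\in\Z^N_{\geq0}\}$ and product
\[
x^\alpha\cdot x^\beta:=
\begin{cases}
x^{\alpha+\beta}&\text{if some cone of $\Sigma$ contains $\alpha$ and $\beta$,}\\
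0&\text{otherwise.}
\end{cases}
\]
We grade $A$ by $\deg x^\alpha=|\alpha|$, and set
\[
\theta_i:=\sum_{\alpha\in\Delta}\alpha_ia_\alpha x^\alpha\in A_d
\qquad\text{for } i\in[N].
\]
\end{definition}

Rings of this kind go back to Kouchnirenko \cite{Kouchnirenko}. For a
cone $\sigma\in\Sigma$, discarding the terms outside $\sigma$ is a
surjection $b\mapsto b_\sigma$ from $A$ to the semigroup ring
$A_\sigma:=\R[\sigma\cap\Z^N]$. We write $b_F$ for $b_{\sigma_F}$. Thus
$(\theta_i)_F=x_i\,\partial f_F/\partial x_i$. Let $\theta_F$ be the map
to $\C^N$ with these components. Its image lies in the complex span of
$\sigma_F$.

Since $A$ embeds in the product of the rings $A_\sigma$, its spectrum is
the union of the corresponding affine toric varieties. By the orbit
decomposition of these varieties, every real or complex point of
$\Spec A$ has the form $b\mapsto b_\sigma(x)$, for a unique cone $\sigma$
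and some $x$ in $(\R^*)^N$ or $(\C^*)^N$, respectively.

\begin{lemma}\label{l:finite}
The subring $P:=\R[\theta_1,\dots,\theta_N]$ is a polynomial ring, and
$A$ is a finite $P$-module.
\end{lemma}

\begin{proof}
By Definition~\ref{d:patchwork}, the only complex point at which all
$\theta_i$ vanish is the one with $\sigma=\{0\}$. As $A$ is a finitely
generated graded algebra of dimension $N$, the $\theta_i$ are a
homogeneous system of parameters.
\end{proof}

We next assemble the moment maps of the cells.

\begin{lemma}\label{l:moment}
There are continuous semialgebraic functions
$\xi_\alpha:\R^N_{\geq0}\to\R_{\geq0}$, indexed by the lattice points of
$\Delta$ and positively homogeneous of degree one, such that
$p=\sum_\alpha\xi_\alpha(p)\alpha$ for all $p$. Moreover, each $p\neq0$
can be written as $\sum_{\alpha\in F}x^\alpha\alpha$ with $F\in\Sub$ and
$x\in\R^N_{>0}$. For any such expression, $\xi_\alpha(p)=x^\alpha$ if
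$\alpha\in F$, and $\xi_\alpha(p)=0$ otherwise.
\end{lemma}

\begin{proof}
Let $Y$ be the set of homomorphisms $\phi:A\to\R$ that are nonnegative on
monomials. A finite set of monomial generators of $A$ embeds $Y$ as a
closed semialgebraic subset of a Euclidean space. Consider the map
\[
Y\to\R^N_{\geq0},\qquad \phi\mapsto\sum_{\alpha\in\Delta}\phi(x^\alpha)\alpha .
\]
If finitely many vectors $\alpha$ span a space $W$ and generate a
pointed cone, then $y\mapsto\sum e^{\langle\alpha,y\rangle}\alpha$ is a
diffeomorphism from $W^*$ onto the interior of that cone
\cite[\S4.2]{Fulton}. Our map thus sends the points belonging to each
cone bijectively onto its relative interior. It is also proper, because
every monomial of $A$ has a power that is a product of monomials of
degree $d$. It is therefore a homeomorphism. Let
$\xi_\alpha(p)=\phi(x^\alpha)$, where $\phi$ is the preimage of $p$.
Homogeneity follows by rescaling $x$.
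\end{proof}

\section{Gradient fields of patchworks}\label{s:3}

In this section we construct a vector field on $\R^N$ that replaces the
gradient of $f$. We express its degree first as an Euler characteristic,
and then as a signed count of real solutions of polynomial systems.

\begin{definition}(\emph{The gradient field.})
Write $q\in\R^N$ as $q=\eps p$, with $\eps$ a sign vector and
$p\in\R^N_{\geq0}$. Set
\[
g(q):=\sum_{\alpha\in\Delta}a_\alpha\eps^\alpha\xi_\alpha(p),
\qquad
V(q):=\eps\sum_{\alpha\in\Delta}a_\alpha\eps^\alpha\xi_\alpha(p)\,\alpha .
\]
\end{definition}

If $p_i=0$, then $\xi_\alpha(p)=0$ unless $\alpha_i=0$. Thus $g$ and $V$
do not depend on the choice of $\eps$. They are continuous,
semialgebraic, and positively homogeneous of degree one. When
$p=\sum_{\alpha\in F}x^\alpha\alpha$ we have
\begin{equation}\label{eq:local}
g(q)=f_F(\eps x),\qquad V(q)=\eps\,\theta_F(\eps x).
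\end{equation}
It follows that $B_\pm=\{q\in\Omega:\pm g(q)\geq0\}$, so these sets are
compact and semialgebraic. It also follows that $V$ vanishes only at the
origin. Hence $V:\R^N\to\R^N$ is proper, and has a degree.

The field $V$ need not be smooth along the walls of $\Sigma$, so we use
an explicit map in place of its flow. Fix $\eta_0>0$ with
$\eta_0|a_\alpha|<1$ for all $\alpha$. For $0\leq\eta\leq\eta_0$ let
\[
T_\eta(q):=q+\eta V(q)
=\eps\sum_{\alpha\in\Delta}(1+\eta a_\alpha\eps^\alpha)\xi_\alpha(p)\,\alpha .
\]
The factors $1+\eta a_\alpha\eps^\alpha$ are positive. Thus
$T_\eta(q)\neq0$ for $q\neq0$, and
\begin{equation}\label{eq:norm}
|T_\eta(q)|=|q|+\eta d\,g(q).
\end{equation}
Define $\overline T_\eta:\Omega\to\Omega$ by
$\overline T_\eta(q)=d\,T_\eta(q)/|T_\eta(q)|$. The next lemma is a
growth inequality in the style of Baum and Eagon \cite{BE}.

\begin{lemma}\label{l:growth}
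We have $g(\overline T_\eta(q))\geq g(q)$ for all $q\in\Omega$ and
$0\leq\eta\leq\eta_0$.
\end{lemma}

\begin{proof}
We may assume that $\eta>0$. Let $q$ lie in the relative interior of
$\eps F$, and for $y\in\R^N$ set
\[
Z(y):=\sum_{\alpha\in F}e^{\alpha\cdot y},\qquad
W(y):=\sum_{\alpha\in F}(1+\eta a_\alpha\eps^\alpha)e^{\alpha\cdot y}.
\]
Both $\log Z$ and $\log W$ are convex. For every $y$ we have
\[
1+\eta\,g(\eps\nabla\log Z(y))=W(y)/Z(y).
\]
Choose $y$ with $q=\eps\nabla\log Z(y)$. Then
$\overline T_\eta(q)=\eps v$, where $v=\nabla\log W(y)$. The point $v$
lies in the relative interior of $F$, so $v=\nabla\log Z(y')$ for some
$y'$. Convexity gives
\[
\log W(y')\geq\log W(y)+v\cdot(y'-y),\qquad
\log Z(y)\geq\log Z(y')+v\cdot(y-y').
\]
Adding these yields $W(y')/Z(y')\geq W(y)/Z(y)$, as required.
\end{proof}

We use the fixed point index for maps of compact polyhedra, for which we
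refer to \cite[VII.5--6]{Dold}. It is local and additive, and the total
index of a self-map is its Lefschetz number. If a map sends an open set
$U$ into a subpolyhedron $K$, then its index on $U$ equals the index of
its restriction $U\cap K\to K$. This last fact is a case of the
commutativity property.

\begin{proposition}\label{p:degree}
We have $1-\chi(B_+)=(-1)^N\deg V$.
\end{proposition}

\begin{proof}
Write $T=T_{\eta_0}$ and $\overline T=\overline T_{\eta_0}$, and let
$\Omega_+=\{q\in\Omega:g(q)>0\}$. By Lemma~\ref{l:growth}, all the maps
$\overline T_\eta$ preserve $B_+$ and $\Omega_+$. Thus
$\overline T|_{B_+}$ is homotopic to the identity of $B_+$, and has
Lefschetz number $\chi(B_+)$. A fixed point $q$ of $\overline T$ with
$g(q)=0$ would satisfy $T(q)=q$ by \eqref{eq:norm}, which is impossible
as $V(q)\neq0$. So all fixed points in $B_+$ lie in $\Omega_+$, and the
index of $\overline T$ on $\Omega_+$ is $\chi(B_+)$.

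Now let $D=\{q:|q|\leq d\}$, and let $\varphi:D\to D$ be the composition
of $T$ with the radial retraction $\R^N\to D$. The total index of
$\varphi$ is one. Near the origin $\varphi=T$, so the index there is the
degree of $\mathrm{id}-T=-\eta_0V$. This equals $(-1)^N\deg V$. Since
$T$ has no other fixed point, the remaining fixed points of $\varphi$
lie in the open set $U=\{q\in D:|T(q)|>d\}$. We have
$\varphi(U)\subseteq\Omega$. By \eqref{eq:norm} we have
$U\cap\Omega=\Omega_+$, and $\varphi=\overline T$ on this set. The index
of $\varphi$ on $U$ is therefore $\chi(B_+)$, and so
$1=(-1)^N\deg V+\chi(B_+)$.
\end{proof}

For a maximal cell $F$, let
\[
\mathcal H_F:=\det\Bigl(x_j\frac{\partial(\theta_i)_F}{\partial x_j}\Bigr)_{i,j}
\]
be the Hessian of $f_F$ in logarithmic coordinates.

\begin{definition}(\emph{Signed counts.})
A vector $c\in\R^N$ is \emph{generic} if, for every sign vector $\eps$,
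the vector $\eps c$ lies in the span of no nonmaximal cone of $\Sigma$,
and is a regular value of $\theta_F:(\C^*)^N\to\C^N$ for every maximal
cell $F$. For generic $c$ set
\[
\nu(c):=\sum_{F\text{ maximal}}\
\sum_{\substack{x\in(\R^*)^N\\ \theta_F(x)=c}}\sign\mathcal H_F(x).
\]
\end{definition}

The sums are finite by Lemma~\ref{l:finite}. Generic vectors are dense,
and their coordinates are nonzero. Multiplying $c$ by a positive scalar
changes neither genericity nor $\nu(c)$.

\begin{lemma}\label{l:average}
For generic $c$ we have $\deg V=2^{-N}\sum_{\eps}\nu(\eps c)$, where the
sum is over all sign vectors.
\end{lemma}

\begin{proof}
By \eqref{eq:local} and genericity, every point of $V^{-1}(c)$ lies in
the interior of a cone $\eps\sigma_F$ with $F$ maximal. Parametrize this
interior by $q=\eps\nabla Z(y)$, with $Z$ as in the proof of
Lemma~\ref{l:growth}. Then $V(q)=\eps\,\theta_F(\eps e^y)$. The Hessian
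of $Z$ is positive definite, and the two factors $\det\eps$ cancel, so
the local degree of $V$ at $q$ is $\sign\mathcal H_F(\eps e^y)$. Thus
\[
\deg V=\sum_\eps\ \sum_{F\text{ maximal}}\
\sum_{\substack{x\in\eps\R^N_{>0}\\ \theta_F(x)=\eps c}}\sign\mathcal H_F(x).
\]
The same formula holds with $c$ replaced by $\delta c$ for any sign
vector $\delta$. Summing over $\delta$ gives the result.
\end{proof}

\section{Jacobian modules of patchworks}\label{s:4}

In this section we show that the average in Lemma~\ref{l:average} is the
signature of a single graded quadratic form.

For $S\subseteq[N]$, let $I_S\subseteq A$ be the ideal spanned by the
monomials $x^\alpha$ with $\alpha_i>0$ for all $i\in S$. Write
$I=I_{[N]}$ and $S^c=[N]\setminus S$. We have
\begin{equation}\label{eq:ideals}
\theta_i\in I_{\{i\}},\qquad I_SI_{S'}\subseteq I_{S\cup S'}.
\end{equation}

\begin{definition}(\emph{The Jacobian module.})
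The \emph{Jacobian module} of the patchwork is
\[
J:=I\Big/\sum_{i=1}^N\theta_iI_{[N]\setminus\{i\}} .
\]
\end{definition}

If $\Delta$ is the only maximal cell, then $A$ is the polynomial ring,
and division by $x_1\cdots x_N$ identifies $J$ with the Jacobian ring of
$f$. Close relatives of $J$ appear in Stanley's work on local
$h$-vectors \cite{Stanley}, and in the work of Borisov and Mavlyutov on
string cohomology \cite{BM}.

\begin{lemma}\label{l:depth}
Each ideal $I_S$ has depth $N$ as a graded $P$-module.
\end{lemma}

\begin{proof}
The cones $\eps\sigma$, for $\sigma\in\Sigma$ and sign vectors $\eps$,
form a complete fan $\widehat\Sigma$. Let $\widehat A$ be its toric face
ring, defined like $A$ but with basis indexed by $\Z^N$. The group of
sign vectors acts on $\widehat A$. Restriction to the positive orthant
identifies the ring of invariants with $A$. It also identifies the
isotypic component of the character $\eps\mapsto\eps^S$ with $I_S$, as
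an $A$-module. So $I_S$ is a direct summand of $\widehat A$, and it is
enough to show that $\depth_P\widehat A=N$.

We use the resolution of \cite{Kouchnirenko}. Let $C_j$ be the direct
sum of the rings $\R[\sigma\cap\Z^N]$ over the $j$-dimensional cones
$\sigma$ of $\widehat\Sigma$. After orienting the cones, the restriction
maps with their incidence signs give a complex of $P$-modules
\[
0\to\widehat A\to C_N\to C_{N-1}\to\dots\to C_0\to0 .
\]
The part of $C_\bullet$ with exponent $\alpha\in\Z^N$ has a basis
indexed by the cones containing $\alpha$. It computes the local homology
$H_\bullet(\R^N,\R^N\setminus\{\alpha\};\R)$, which is $\R$ in degree
$N$ and zero otherwise. The displayed complex is therefore exact.

Normal affine semigroup rings are Cohen--Macaulay \cite{Hochster}, so
$\depth_PC_j=j$. Let $K_j$ be the kernel of $C_j\to C_{j-1}$, with
$K_0=C_0$. The sequence $0\to K_j\to C_j\to K_{j-1}\to0$ gives
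$\depth K_j\geq\min(j,\depth K_{j-1}+1)$. By induction
$\depth K_j\geq j$, and $K_N=\widehat A$.
\end{proof}

\begin{definition}(\emph{The trace.})
For $b\in A$ and general $c\in\C^N$, set
\begin{equation}\label{eq:trace}
\tau(b)(c):=\sum_{F\text{ maximal}}\
\sum_{\substack{x\in(\C^*)^N\\ \theta_F(x)=c}}\frac{b_F(x)}{\mathcal H_F(x)} .
\end{equation}
\end{definition}

Each inner sum is a trace in a finite extension of function fields over
$\R$. Identifying $c_i$ with $\theta_i$, we obtain a $P$-linear map
$\tau$ from $A$ to the fraction field of $P$. It is homogeneous of degree
$-Nd$, because $\mathcal H_F$ has degree $Nd$. The contribution of a
single cell usually has poles. For $b\in I$ these poles cancel.

\begin{lemma}\label{l:trace}
We have $\tau(I)\subseteq P$.
\end{lemma}

\begin{proof}
Fix $b\in I$. For a cell $F$ let $Y_F=\Spec(A_{\sigma_F}\otimes\C)$. If
$F$ is maximal, then $Y_F$ is a normal variety and
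$\theta_F:Y_F\to\C^N$ is finite and surjective. Let
$\omega_F=b_F\,\dlog x_1\wedge\dots\wedge\dlog x_N$. By definition,
\[
\tau(b)\,dc_1\wedge\dots\wedge dc_N=\sum_{F\text{ maximal}}(\theta_F)_*\,\omega_F .
\]
It suffices to show that this form is regular at a general point of
every irreducible hypersurface $L\subset\C^N$.

Choose local coordinates $(s,z)$ at such a point, with
$z=(z_2,\dots,z_N)$ and $L=\{s=0\}$. At each preimage the variety $Y_F$
is smooth, and $\theta_F$ has the local form $(w,z)\mapsto(w^r,z)$ for
some $r\geq1$. The form $\omega_F$ has at most simple poles, all along
toric boundary divisors. We may thus write it as
$h(w,z)\,\frac{dw}{w}\wedge dz$ with $h$ holomorphic. Its local
pushforward is
\[
\frac1r\sum_{w^r=s}h(w,z)\ \frac{ds}{s}\wedge dz .
\]
This has at most a simple pole, with residue $h(0,z)\,dz$. So the total
form has at most a simple pole along $L$. Its residue there is the sum
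of the pushforwards of the residues of the $\omega_F$ along the toric
boundary divisors mapping onto $L$.

The boundary divisors of $Y_F$ are the varieties $Y_G$ for the facets
$G$ of $F$, and $\theta_F$ restricts to $\theta_G$ on $Y_G$. Fix a basis
$\beta_2,\dots,\beta_N$ of the lattice points in the linear span of $G$.
Complete it to a basis of $\Z^N$ by a vector $\beta_1$ on the same side
of this span as $F$. The residue of $\omega_F$ along $Y_G$ is
\[
\det(\beta_1,\dots,\beta_N)\ b_G\,\dlog x^{\beta_2}\wedge\dots\wedge\dlog x^{\beta_N}.
\]
If $G$ lies in the boundary of $\Delta$, then $b_G=0$, since $b\in I$.
Otherwise $G$ is a facet of exactly two maximal cells. These lie on
opposite sides of the span of $G$, so the two residues are opposite.
Both are pushed forward by $\theta_G$, and so they cancel.
\end{proof}

By Lemma~\ref{l:trace}, the formula
\[
\langle b,b'\rangle:=\tau(bb')(0)
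\]
defines a symmetric bilinear form on $I$. It descends to $J$, because
$\tau(\theta_ibb')=\theta_i\tau(bb')\in\theta_iP$ for $b\in A$ and
$b'\in I$. By homogeneity, it vanishes on $J_j\times J_l$ unless
$j+l=Nd$.

\begin{example}(\emph{A binary quadric.})
Let $N=d=2$ and $f=a_0x_1^2+a_1x_1x_2+a_2x_2^2$, with all $a_i$ nonzero.
Divide the segment $\Delta$ at its midpoint. Then $J$ is spanned by
$b=x^{(1,1)}$, and the two maximal cells give
\[
\tau(b^2)=\frac{c_2}{a_1^2(c_1-c_2)}+\frac{c_1}{a_1^2(c_2-c_1)}=-\frac1{a_1^2}.
\]
Thus $\sig(J)=-1$. The set $B_+$ consists of two arcs, in agreement with
Theorem~\ref{t:signature}.
\end{example}

\begin{lemma}\label{l:fiber}
Let $c\in\R^N$ be generic. Then $(b,b')\mapsto\tau(bb')(c)$ is a
nondegenerate form of signature $\nu(c)$ on
$A(c):=A/(\theta_1-c_1,\dots,\theta_N-c_N)$.
\end{lemma}

\begin{proof}
By genericity, $\Spec A(c)$ is reduced and lies in the open tori of the
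maximal cells. So $A(c)$ is a product of one copy of $\R$ for each real
point in \eqref{eq:trace}, and one copy of $\C$ for each conjugate pair
of nonreal points. These factors are mutually orthogonal. On a real
factor the form is $bb'/\mathcal H_F(x)$. On a complex factor it is
$2\operatorname{Re}(bb'/\mathcal H_F(x))$, which is nondegenerate of
signature zero.
\end{proof}

To compare these forms with the form on $J$ we let $c$ tend to zero. The
difficulty is that the trace form on $I$ degenerates along the
coordinate hyperplanes. We remove this degeneracy by adjoining square
roots of the $\theta_i$, as in the correspondence between parabolic and
orbifold bundles \cite{Biswas}.

\begin{proposition}\label{p:jacobian}
The module $J$ has Hilbert series $(t+\dots+t^{d-1})^N$, and the form
$\langle\, ,\rangle$ on $J$ is nondegenerate. For generic $c$ we have
\[
\sig(J)=2^{-N}\sum_\eps\nu(\eps c).
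\]
\end{proposition}

\begin{proof}
Let $P'=\R[u_1,\dots,u_N]$, and embed $P$ in $P'$ by $\theta_i=u_i^2$.
Give each $u_i$ degree $d/2$. The ring
$A\otimes_PP'=\bigoplus_{S\subseteq[N]}u^SA$ has a second grading by
$(\Z/2)^N$, in which we say that the summand $u^SA$ has \emph{type} $S$.
Set
\[
M:=\bigoplus_{S\subseteq[N]}u^SI_{S^c}\ \subseteq\ A\otimes_PP'.
\]
This is a $P'$-submodule. Indeed, if $i\notin S$ then
$I_{S^c}\subseteq I_{S^c\setminus\{i\}}$, while if $i\in S$ then
$\theta_iI_{S^c}\subseteq I_{S^c\cup\{i\}}$ by \eqref{eq:ideals}. By
Lemma~\ref{l:depth}, the sequence $u_1^2,\dots,u_N^2$ is regular on $M$.
The Auslander--Buchsbaum formula then shows that $M$ is a free
$P'$-module. Choose a basis $m_j=u^{S_j}b_j$, with $b_j\in I_{S_j^c}$,
that is homogeneous for both gradings.

We first find the degrees and types of the $m_j$. Record the type using
variables $v_i$ with $v_i^2=1$. Counting monomials, the Hilbert series
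of $M$ and $P'$ are
\[
\prod_{i=1}^N\frac{t+v_it^{d/2}}{1-t}
\qquad\text{and}\qquad
\prod_{i=1}^N\frac1{1-v_it^{d/2}} .
\]
Dividing, we obtain
\begin{equation}\label{eq:basis}
\sum_jv^{S_j}t^{\deg m_j}=\prod_{i=1}^N\bigl(t+t^2+\dots+t^{d-1}+v_it^{d/2}\bigr).
\end{equation}
The part of $M/(u_1,\dots,u_N)M$ of type $\emptyset$ is $J$. Thus the
$b_j$ with $S_j=\emptyset$ form a basis of $J$, and \eqref{eq:basis}
gives the stated Hilbert series.

Next consider the symmetric matrix $\Gamma$ with entries
\begin{equation}\label{eq:gram}
\Gamma_{jl}:=u^{S_j}u^{S_l}\tau(b_jb_l)
=u^{S_j\triangle S_l}\,\tau\bigl(\theta^{S_j\cap S_l}b_jb_l\bigr),
\end{equation}
where $\triangle$ is the symmetric difference. By \eqref{eq:ideals} the
element $\theta^{S_j\cap S_l}b_jb_l$ lies in $I$, so
Lemma~\ref{l:trace} gives $\Gamma_{jl}\in P'$. This entry is homogeneous
of degree $\deg m_j+\deg m_l-Nd$. By \eqref{eq:basis} the degrees of the
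$m_j$ are symmetric about $Nd/2$. Hence $\det\Gamma$ has degree zero,
and is a constant.

This constant is nonzero. Since $\theta^{[N]}A\subseteq I$, the modules
$M$ and $A\otimes_PP'$ agree once the $u_i$ are inverted. The $b_j$ thus
form a basis of $A(c)$ whenever $c$ has nonzero coordinates. If $c$ is
generic and $u\in\C^N$ satisfies $u_i^2=c_i$, then Lemma~\ref{l:fiber}
shows that $\Gamma(u)$ is invertible.

In particular $\Gamma(0)$ is invertible. By \eqref{eq:gram} it is block
diagonal, with one real symmetric block $\Gamma_S$ for each type $S$.
The block $\Gamma_\emptyset$ is the matrix of $\langle\, ,\rangle$ on
$J$, so this form is nondegenerate.

Finally, let $c$ be generic, and let $\delta$ be its vector of signs.
Choose $\zeta_i\in\{1,\sqrt{-1}\}$ with $\zeta_i^2=\delta_i$. For
$\lambda\geq0$ set $u_i(\lambda)=\zeta_i\sqrt{\lambda|c_i|}$, and
\[
E(\lambda)_{jl}:=(\zeta^{S_j}\zeta^{S_l})^{-1}\,\Gamma_{jl}(u(\lambda)).
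\]
The matrix $E(\lambda)$ is invertible and depends continuously on
$\lambda$. For $\lambda>0$ it is the real symmetric matrix of the form
on $A(\lambda c)$ in the basis $|u(\lambda)^{S_j}|\,b_j$, so it has
signature $\nu(\lambda c)=\nu(c)$. The matrix $E(0)$ is block diagonal
with blocks $\delta^S\Gamma_S$. The signature is constant along a path of
invertible real symmetric matrices, so
\[
\nu(c)=\sum_{S\subseteq[N]}\delta^S\sig(\Gamma_S).
\]
Apply this to all the vectors $\eps c$ and take the average. Only the
term $S=\emptyset$ survives, and it equals $\sig(J)$.
\end{proof}

\section{Euler characteristics and Hodge decompositions}\label{s:5}

In this section we combine the two computations of the degree of $V$ to
prove the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{t:signature}]
Take $J$ to be the Jacobian module, with the form $\langle\, ,\rangle$.
Proposition~\ref{p:jacobian} gives its Hilbert series and the
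nondegeneracy of the form. Together with Lemma~\ref{l:average} it also
gives $\sig(J)=\deg V$. The formula now follows from
Proposition~\ref{p:degree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $j<Nd/2$, the spaces $J_j$ and $J_{Nd-j}$ are isotropic and dual to
each other, so their sum has signature zero. Thus $\sig(J)$ is the
signature of the form on $J_{Nd/2}$. This space has dimension
$\Pi_N(d)$; it is zero if $Nd$ is odd. The pair $(\Sub,-f)$ is also a
patchwork, with $B_+$ and $B_-$ interchanged. Theorem~\ref{t:signature}
therefore gives
\begin{equation}\label{eq:sphere}
|1-\chi(B_\pm)|\leq\Pi_N(d).
\end{equation}

We have $g(-q)=(-1)^dg(q)$. If $d$ is even, then $B_\pm$ is a double
cover of $\R\PP^n_\pm$, and \eqref{eq:sphere} is the second inequality
of the theorem.

Suppose now that $n$ is odd. The gradient field of $(\Sub,-f)$ is $-V$,
which has the same degree as $V$ because $N$ is even. So
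$\chi(B_+)=\chi(B_-)$ by Proposition~\ref{p:degree}. Since
$\chi(\Omega)=0$, we get
\[
2\chi(\R X)=\chi(B_+\cap B_-)=\chi(B_+)+\chi(B_-)=2\chi(B_+).
\]
The first inequality thus also follows from \eqref{eq:sphere}.
\end{proof}

For Theorem~\ref{t:hodge} we need the following results of Itenberg and
Shustin \cite[\S2]{IS}. Let $X'\subset\C\PP^n$ be a nonsingular
algebraic hypersurface of degree $d$, which we take to be defined over
$\R$.
\begin{itemize}
\item After an equivariant isotopy, $\C X$ is a smooth submanifold of
$\C\PP^n$. It has an almost complex structure for which conjugation is
antilinear.
\item The manifold $\C X$ is homologous to $X'$ in $\C\PP^n$, and has
the same homology groups as $X'$.
\item If $n$ is odd, the intersection forms of $\C X$ and $X'$ are
isomorphic.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:hodge}]
Let $Q$ be the intersection form on $H$, and let $\iota$ be the
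involution induced by conjugation. Let $(H',Q',\iota')$ be the
corresponding triple for $X'$. Then $\dim H=\dim H'$, and $H'$ carries a
Hodge structure with all the required properties.

Suppose first that $n$ is even. Then $Q$ is symplectic, and conjugation
reverses the orientation. The eigenspaces of $\iota$ are therefore
complementary Lagrangian subspaces. Such a triple is determined up to
isomorphism by its dimension, so we can transport the Hodge structure of
$H'$ to $H$.

Suppose now that $n=2k+1$. Then $Q$ is symmetric and $\iota$ is an
isometry. There is an orthogonal basis of $H$ consisting of eigenvectors
of $\iota$ with square $\pm1$, and these vectors are of four kinds. The
triple $(H,Q,\iota)$ is thus determined by the four numbers
\[
\dim H,\qquad \sig(Q),\qquad \tr(\iota),\qquad \sig Q(\,\cdot\,,\iota\,\cdot\,).
\]
The first two agree with those of $H'$.

Set $r=\chi(\R X)-1$. The cohomology of $\C X$ is the direct sum of $H$
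and the span of the powers $1,\ell,\dots,\ell^{2k}$ of the hyperplane
class. Conjugation sends $\ell$ to $-\ell$, so the Lefschetz formula
gives $\tr(\iota)=r$. By \cite[Proposition~6.15]{AS}, the signature of
the intersection form twisted by an orientation-preserving involution is
the self-intersection number of the fixed manifold, when that manifold
has half the dimension. The almost complex structure identifies the
normal and tangent bundles of $\R X$, so this number is
$(-1)^k\chi(\R X)$. The class $\ell^k$ contributes $(-1)^k$ to it. Hence
\begin{equation}\label{eq:twisted}
\tr(\iota)=r,\qquad \sig Q(\,\cdot\,,\iota\,\cdot\,)=(-1)^kr .
\end{equation}

Let $H'_0\subseteq H'$ be the space of real classes of type $(k,k)$. It
has dimension $\Pi_N(d)$, and $Q'$ is definite of sign $(-1)^k$ on it.
We have $r\equiv\dim H\equiv\dim H'_0\pmod 2$, and $|r|\leq\dim H'_0$ by
Theorem~\ref{t:main}. So $H'_0$ has an orthogonal involution of trace
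$r$. Extend it to an involution $\iota''$ of $H'$ by using $\iota'$ on
the orthogonal complement of $H'_0$. Then $\iota''$ sends classes of
type $(p,q)$ to classes of type $(q,p)$.

For $p\neq q$, the form $Q'$ is definite on the real part of
$H'^{p,q}\oplus H'^{q,p}$, and $\iota''$ has trace zero there. These
summands contribute nothing to the trace or to the twisted signature.
Thus $\iota''$ also satisfies \eqref{eq:twisted}, and
$(H,Q,\iota)\cong(H',Q',\iota'')$. Transporting the Hodge structure of
$H'$ along this isomorphism finishes the proof.
\end{proof}

\begin{remark}
The identities \eqref{eq:twisted} alone bound $|\chi(\R X)-1|$ by the
sum of the primitive Hodge numbers $h^{p,2k-p}_{\mathrm{prim}}$ with
$p\equiv k\pmod2$. For surfaces this sum has a single term, so topology
suffices in that case. For $k\geq2$ and large $d$ the sum has further
nonzero terms. Theorem~\ref{t:main} shows that only the middle one is
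needed.
\end{remark}

\end{document}
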